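# The topology of $C^1$ actions of groups of subexponential growth on the circle and the interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finitely generated group of subexponential growth, such as $\mathbb Z^d$ or any finitely generated nilpotent group. We prove that the space of actions of $\Gamma$ by orientation-preserving $C^1$ diffeomorphisms of the circle admits a strong deformation retraction onto the space of actions by rotations. The corresponding space for the closed interval is contractible. For $\Gamma=\mathbb Z^d$, this answers a question recorded by Eynard-Bontemps and Navas. We also show that the inclusion of the $C^1$ actions into the continuous ones is a homotopy equivalence.

## 1 Introduction

Let $M$ be the circle $\mathbb R/\mathbb Z$ or the interval $[0,1]$, and let $K$ be its group of orientation-preserving isometries. Thus $K=\mathrm{SO}(2)$ in the first case and $K$ is trivial in the second. An action of a group $\Gamma$ with a finite generating set $S$ is determined by finitely many maps, so $\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(M))$ is a closed subspace of $\mathrm{Diff}^1_+(M)^S$ in the $C^1$ topology. For $\Gamma=\mathbb Z^d$, it is the space of commuting $d$-tuples of diffeomorphisms.

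The group $\mathrm{Diff}^1_+(M)$ retracts onto $K$ by linear interpolation, but this deformation does not respect relations between diffeomorphisms. We show that there is one which does, provided that $\Gamma$ grows slowly.

**Theorem I.** *Let $\Gamma$ be a finitely generated group of subexponential growth. There is a strong deformation retraction of $\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(M))$ onto $\mathrm{Hom}(\Gamma,K)$. In particular, the space of commuting $d$-tuples of orientation-preserving $C^1$ diffeomorphisms is contractible for the interval and homotopy equivalent to $\mathrm{SO}(2)^d$ for the circle.*

Some assumption on $\Gamma$ is needed. For a surface group, the Euler number separates Fuchsian actions from actions by rotations (see Appendix A).

The closest earlier result is due to Navas [9]. He joined each $C^1$ action of a finitely generated nilpotent group to an isometric one by a path, which shows that $\mathrm{Hom}(\mathbb Z^d,\mathrm{Diff}^1_+(M))$ is path-connected. Whether this space has the homotopy type given in Theorem I is stated as an open problem by Eynard-Bontemps and Navas in the introduction of [4].

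The analogous retraction for actions by homeomorphisms is much easier, and follows from a construction of Deroin, Kleptsyn and Navas [3]. Comparing the two gives our second result.

**Theorem II.** *Let $\Gamma$ be a finitely generated group of subexponential growth. The inclusion*
$$\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(M))\hookrightarrow\mathrm{Hom}(\Gamma,\mathrm{Homeo}_+(M))$$
*is a homotopy equivalence.*

To prove Theorem I, we measure an action by its *norm*
$$\|\rho\|=\max_{s\in S}\ \sup_M|\log D\rho(s)|,$$
which vanishes exactly on $\mathrm{Hom}(\Gamma,K)$, and we reduce the norm by conjugation. Differentiable conjugacies do not suffice, since they preserve derivatives at fixed points. The conjugacy must therefore be singular at certain points, which appear and disappear as the action varies. The conjugated action must nevertheless vary continuously in the $C^1$ topology. Our main technical result provides such conjugacies.

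**Theorem III.** *Let $\Gamma$ be a finitely generated group of subexponential growth and let $\varepsilon>0$. There is a continuous map $\rho\mapsto h_\rho$ from $\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(M))$ to $\mathrm{Homeo}_+(M)$ such that $h_\rho\,\rho\,h_\rho^{-1}$ is a $C^1$ action of norm at most $\varepsilon$ which depends continuously on $\rho$ in the $C^1$ topology.*

The proof never locates the singular points. For each $\eta>0$, a Poincaré series gives a measure on $M$ whose logarithmic Jacobians are bounded by $\eta$ but may be discontinuous. We pass from $\eta$ to $\eta/2$ and compensate with a continuous weight, so that the measure hardly changes. Repeating this step removes the discontinuities in the limit. Theorem I then follows by taking geometric means of the measures obtained for different values of $\varepsilon$.

### 1.1 Historical remarks and applications

In the 1970s, Rosenberg asked whether the space of commuting pairs of smooth circle diffeomorphisms is locally path-connected; see [4] and [10, Question 21]. Bonatti and Eynard-Bontemps [2] proved that the space of $C^\infty$ actions of $\mathbb Z^d$ on the interval is connected. Eynard-Bontemps and Navas [4] proved path-connectedness on both manifolds for diffeomorphisms with absolutely continuous derivative. Like [9], these theorems concern components. Ours determines the whole homotopy type, but says nothing about regularity higher than $C^1$.

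When the target is a reductive algebraic group, a retraction onto the representations in a maximal compact subgroup was found by Pettet and Souto [12] for $\mathbb Z^d$. Bergeron [1] obtained one for nilpotent groups, by minimizing a norm along conjugacy classes and then scaling eigenvalues.

Several of our ingredients are known. The Poincaré series comes from [3], and it is applied to groups of subexponential growth in [9]. Linear interpolation of the logarithmic derivatives of conjugacies is used in [9] and [4]. We also use McShane's Lipschitz envelope [7], and we glue approximate solutions as in the proof of Michael's selection theorem [8]. All the statements we need about these constructions are proved below.

Since $\mathrm{Hom}(\Gamma,\mathrm{SO}(2))$ is the Pontryagin dual of $H_1(\Gamma;\mathbb Z)$, Theorem I has two immediate consequences for $\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(S^1))$. Its number of components is the order of the torsion subgroup of $H_1(\Gamma;\mathbb Z)$. Each component is homotopy equivalent to a torus of dimension $b_1(\Gamma)$.

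### 1.2 Outline of the paper

Section 2 gives a criterion for a deformation to end on the isometric actions. Section 3 describes conjugacies in terms of densities. We prove Theorem III in Section 4 and deduce Theorems I and II in Section 5. Appendix A contains two examples of exponential growth.

## 2 Actions on one-manifolds

This section fixes notation and reduces the construction of a retraction to a bound on norms. All homeomorphisms preserve orientation.

Fix a finite symmetric generating set $S$ of $\Gamma$ and write $|\gamma|$ for the word length. Outside the appendix, $\Gamma$ has subexponential growth, which means that
$$\sum_{\gamma\in\Gamma}e^{-\eta|\gamma|}<\infty\qquad\text{for every }\eta>0.\tag{1}$$
Integrals and null sets refer to Lebesgue measure, and $|I|$ is the length of an interval $I$. The spaces $C(M)$ and $\mathrm{Homeo}_+(M)$ carry the uniform topology. With this topology, the latter is a topological group.

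### 2.1 The norm

For any action $\rho\colon\Gamma\to\mathrm{Homeo}_+(M)$, set
$$\|\rho\|=\inf\{\eta\ge0:\ |\rho(s)I|\le e^{\eta}|I|\text{ for all }s\in S\text{ and all intervals }I\}\in[0,\infty].$$
Since $S$ is symmetric, we also have $|\rho(s)I|\ge e^{-\|\rho\|}|I|$. For $C^1$ actions, this is the norm of the introduction.

For a circle homeomorphism $f$, let $r(f)\in K$ be the rotation by the rotation number of $f$. On the interval, put $r(f)=\mathrm{id}$. The map $r$ is continuous and invariant under conjugation in $\mathrm{Homeo}_+(M)$; see [5].

**Lemma 2.1.** *For each $s\in S$, the uniform distance from $\rho(s)$ to $r(\rho(s))$ is at most $e^{\|\rho\|}-1$.*

*Proof.* On the circle, let $F$ be a lift of $\rho(s)$. The function $F(x)-x$ has period one and Lipschitz constant at most $e^{\|\rho\|}-1$. The translation number of $F$ lies between its minimum and maximum, which proves the claim. On the interval, $\rho(s)x-x$ satisfies the same Lipschitz bound and vanishes at $0$. ∎

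### 2.2 A retraction criterion

**Lemma 2.2.** *Let $G$ be $\mathrm{Diff}^1_+(M)$ or $\mathrm{Homeo}_+(M)$, and put $X=\mathrm{Hom}(\Gamma,G)$. Suppose that a continuous map $H\colon X\times[0,\infty)\to X$ has the following properties:*

1. *$H(\rho,0)=\rho$ for all $\rho$, and $H(\rho,t)=\rho$ for all $t$ when $\rho\in\mathrm{Hom}(\Gamma,K)$.*
2. *$H(\rho,t)$ is conjugate to $\rho$ in $\mathrm{Homeo}_+(M)$.*
3. *$\sup_{\rho\in X}\|H(\rho,t)\|\to0$ as $t\to\infty$.*

*Then $H$ extends to a strong deformation retraction $X\times[0,\infty]\to X$ onto $\mathrm{Hom}(\Gamma,K)$.*

*Proof.* By (2), (3) and Lemma 2.1, the map $H(\rho,t)(s)$ converges to $r(\rho(s))$, uniformly on $M$ and uniformly in $\rho$. In the differentiable case, (3) also shows that its derivative converges to $1$ with the same uniformity.

The limit defines a homomorphism $H(\rho,\infty)\colon\Gamma\to K$, since $X$ is closed in $G^S$. It depends continuously on $\rho$ because $r$ is continuous. The uniformity in $\rho$ now gives continuity on $X\times[0,\infty]$, and (1) completes the proof. ∎

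## 3 Densities

We now describe a conjugacy by its derivative. This makes the conjugacies that produce $C^1$ actions into a convex set.

### 3.1 Absolutely continuous actions

Call an action $\rho$ *absolutely continuous* if every $\rho(\gamma)$ is absolutely continuous. The inverses then have the same property. Hence each $\rho(\gamma)$ preserves null sets, its derivative is positive almost everywhere and has integral one, and the chain rule and change of variables formula hold.

**Definition.** A *family of actions* over a metrizable space $Y$ is a collection $(\rho_y)_{y\in Y}$ of absolutely continuous actions such that, for every $\gamma$, the maps
$$y\mapsto\rho_y(\gamma)\in\mathrm{Homeo}_+(M)\qquad\text{and}\qquad y\mapsto D\rho_y(\gamma)\in L^1(M)$$
are continuous.

The main example is the tautological family over $Y=\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(M))$. We omit the subscript $y$ when it is clear from the context.

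### 3.2 Regular densities

A *density* is a function $\varphi\in L^1(M)$ which is positive almost everywhere. It defines a homeomorphism of $M$ and a conjugate of $\rho$ by
$$h_\varphi(x)=\frac{\int_0^x\varphi}{\int_0^1\varphi}\quad(0\le x\le1),\qquad\rho^\varphi=h_\varphi\,\rho\,h_\varphi^{-1}.$$
For an absolutely continuous action $\rho$, a generator $s\in S$ and a measurable function $v$, write
$$\delta_sv=v\circ\rho(s)-v,\qquad J_s\varphi=\log D\rho(s)+\delta_s\log\varphi.$$
Thus $J_s\varphi$ is the logarithmic Jacobian of $\rho(s)$ for the measure $\varphi\,dx$. We have
$$J_s(e^v\varphi)=J_s\varphi+\delta_sv.\tag{2}$$

**Definition.** A density $\varphi$ is *regular* for $\rho$ if each $J_s\varphi$ agrees almost everywhere with a continuous function, with which we then identify it. Given a family of actions over $Y$, a *regular family of densities* is a choice of a regular density $\varphi_y$ for each $\rho_y$ such that the maps $y\mapsto\varphi_y\in L^1(M)$ and $y\mapsto J_s\varphi_y\in C(M)$ are continuous.

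**Lemma 3.1.** *If $\varphi$ is regular for $\rho$, then $\rho^\varphi$ is a $C^1$ action and*
$$\log D\rho^\varphi(s)=(J_s\varphi)\circ h_\varphi^{-1}.\tag{3}$$
*In particular, $\|\rho^\varphi\|=\max_s\|J_s\varphi\|_\infty$. For a regular family, $h_{\varphi_y}$ varies continuously in $\mathrm{Homeo}_+(M)$ and $\rho_y^{\varphi_y}$ varies continuously in the $C^1$ topology.*

*Proof.* Let $\nu$ be the probability measure proportional to $\varphi\,dx$. For every interval $I$, a change of variables gives $\nu(\rho(s)I)=\int_Ie^{J_s\varphi}\,d\nu$. Since $h_\varphi$ carries $\nu$ to Lebesgue measure,
$$|\rho^\varphi(s)I|=\int_I\exp\big((J_s\varphi)\circ h_\varphi^{-1}\big).$$
The integrand is positive and continuous. Therefore $\rho^\varphi(s)$ is a $C^1$ diffeomorphism satisfying (3).

Convergence of densities in $L^1$ implies uniform convergence of the associated homeomorphisms, and hence of their inverses. This gives continuity of $\rho_y^{\varphi_y}(s)$ in the uniform topology, and (3) gives continuity of its derivative. ∎

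**Example.** Suppose that $\rho(s)x=\lambda x$ and $\varphi(x)=|x|^{\alpha-1}$ near $0$, where $0<\alpha<1$. Then $J_s\varphi=\alpha\log\lambda$ near $0$. An unbounded density can thus reduce the logarithmic derivative at a fixed point while keeping it continuous.

### 3.3 Geometric means

**Lemma 3.2.** *Let $\varphi$ and $\varphi'$ be regular families of densities for the same family of actions, and let $t\colon Y\to[0,1]$ be continuous. Then $\varphi^{1-t}(\varphi')^t$ is a regular family, and*
$$J_s\big(\varphi^{1-t}(\varphi')^t\big)=(1-t)J_s\varphi+tJ_s\varphi'.$$

*Proof.* The geometric mean is positive almost everywhere and bounded by $\varphi+\varphi'$, so it is a density. The formula follows from the definition of $J_s$. It remains to check continuity in $L^1$.

Let $y_n\to y$. Every subsequence has a further subsequence along which $\varphi_{y_n}$ and $\varphi'_{y_n}$ converge almost everywhere and are dominated by one integrable function. Their limits are positive almost everywhere, so the geometric means also converge almost everywhere. They converge in $L^1$ by dominated convergence. ∎

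## 4 The smoothing operation

In this section we construct regular families of densities with small Jacobians. Fix a family of actions over a metrizable space $Y$.

### 4.1 The Poincaré series

For $\eta>0$, define
$$\psi_{\eta,y}=\sum_{\gamma\in\Gamma}e^{-\eta|\gamma|}D\rho_y(\gamma).$$

**Lemma 4.1.** *The functions $\psi_{\eta,y}$ and $\log\psi_{\eta,y}$ belong to $L^1(M)$ and depend continuously on $y$ in $L^1$. Almost everywhere, we have*
$$1\le\psi_\eta\le\psi_{\eta/2}\qquad\text{and}\qquad|J_s\psi_\eta|\le\eta.$$

*Proof.* Each derivative has integral one. By (1), the series converges in $L^1$ uniformly in $y$, so its sum is continuous in $y$. The term $\gamma=e$ gives $\psi_\eta\ge1$, and the comparison with $\psi_{\eta/2}$ holds term by term. The assertion about $\log\psi_\eta$ follows because the logarithm is $1$-Lipschitz on $[1,\infty)$.

By the chain rule,
$$(\psi_\eta\circ\rho(s))\,D\rho(s)=\sum_\gamma e^{-\eta|\gamma|}D\rho(\gamma s)=\sum_\gamma e^{-\eta|\gamma s^{-1}|}D\rho(\gamma).$$
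The lengths $|\gamma s^{-1}|$ and $|\gamma|$ differ by at most one. The last sum therefore lies between $e^{-\eta}\psi_\eta$ and $e^\eta\psi_\eta$. ∎

### 4.2 Flat functions

Say that a measurable function $v$ is *$\eta$-flat* for $\rho$ if $|\delta_sv|\le\eta$ almost everywhere for all $s\in S$. This is a convex condition. When $v$ is continuous, the inequality holds everywhere.

The next lemma approximates a measurable flat function by a continuous one, with no loss in the constant.

**Lemma 4.2.** *Let $y_0\in Y$ and $\eta,\tau>0$. Suppose that $f\in L^1(M)$ is nonpositive and $\eta$-flat for $\rho_{y_0}$. There is a continuous map $v\colon Y\to C(M)$ such that each $v_y$ is nonpositive and $\eta$-flat for $\rho_y$, and $\|v_{y_0}-f\|_1<\tau$.*

*Proof.* The functions $\max(f,-L)$ are $\eta$-flat and converge to $f$ in $L^1$ as $L\to\infty$. We may therefore assume that $-L\le f\le0$.

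For any function $g\colon M\to[-L,0]$, set
$$T_yg(x)=\max_{\gamma\in\Gamma}\big(g(\rho_y(\gamma)x)-\eta|\gamma|\big).$$
The term $\gamma=e$ is at least $-L$, while the terms with $|\gamma|>L/\eta$ are smaller than $-L$. Hence the maximum is taken over a fixed finite set, and it lies in $[-L,0]$. If $g$ is continuous, it follows that $y\mapsto T_yg$ is a continuous map into $C(M)$. Moreover,
$$T_yg(\rho_y(s)x)=\max_\gamma\big(g(\rho_y(\gamma)x)-\eta|\gamma s^{-1}|\big),$$
so $T_yg$ is $\eta$-flat for $\rho_y$.

Since $\rho_{y_0}$ preserves null sets, flatness of $f$ gives $f\circ\rho_{y_0}(\gamma)\le f+\eta|\gamma|$ almost everywhere. Thus $T_{y_0}f=f$ almost everywhere.

Choose continuous functions $g_j\colon M\to[-L,0]$ converging to $f$ almost everywhere. Each of the finitely many terms defining $T_{y_0}g_j$ converges almost everywhere, so $T_{y_0}g_j\to f$ almost everywhere. The functions are uniformly bounded, so the convergence also holds in $L^1$. Take $v_y=T_yg_j$ with $j$ large. ∎

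### 4.3 Halving the exponent

We measure the change from a density $\varphi$ to a density $\varphi'$ by
$$E(\varphi',\varphi)=\int_M|\log\varphi'-\log\varphi|+\int_M(\varphi'-\varphi)_+.$$
When we pass to a limit, the first term will keep the density positive and the second will keep it integrable.

**Proposition 4.3.** *Let $\eta,\tau>0$ and let $w\colon Y\to C(M)$ be continuous. There is a continuous map $v\colon Y\to C(M)$ such that, for every $y$, the function $v_y$ is $2\eta$-flat for $\rho_y$ and*
$$E\big(e^{w_y+v_y}\psi_{\eta/2,y},\ e^{w_y}\psi_{\eta,y}\big)<\tau.$$

*Proof.* Put $f_y=\log\psi_{\eta,y}-\log\psi_{\eta/2,y}$. By Lemma 4.1, this function is nonpositive and depends continuously on $y$ in $L^1$. It is $2\eta$-flat because $\delta_sf=J_s\psi_\eta-J_s\psi_{\eta/2}$.

The quantity to be bounded is $F(y,v_y)$, where
$$F(y,v)=\int_M|v-f_y|+\int_Me^{w_y}\big(e^v\psi_{\eta/2,y}-\psi_{\eta,y}\big)_+.$$
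The function $F$ is continuous on $Y\times C(M)$. It is convex in $v$, since both integrands are.

Fix $y_0$. If nonpositive continuous functions $v_j$ converge to $f_{y_0}$ in $L^1$, then $F(y_0,v_j)\to0$. Indeed, the second integrand tends to zero in measure and is dominated by $e^{w_{y_0}}\psi_{\eta/2,y_0}$. Lemma 4.2 therefore gives a continuous map $y\mapsto v_y$, with each $v_y$ being $2\eta$-flat for $\rho_y$, such that $F(y_0,v_{y_0})<\tau$. By continuity, $F(y,v_y)<\tau$ on a neighbourhood of $y_0$.

We obtain an open cover $(U_i)$ of $Y$ and such maps $v^i$ with $F(y,v^i_y)<\tau$ on $U_i$. Since $Y$ is metrizable, there is a locally finite partition of unity $(\theta_i)$ subordinate to this cover. Set
$$v_y=\sum_i\theta_i(y)\,v^i_y.$$
This map is continuous. By convexity, $v_y$ is $2\eta$-flat and $F(y,v_y)<\tau$. ∎

We can now prove Theorem III in a more precise form. The statement in the introduction follows by applying it to the tautological family and using Lemma 3.1.

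**Theorem III.** *Let $\Gamma$ be a finitely generated group of subexponential growth. For every family of actions and every $\varepsilon>0$, there is a regular family of densities $\varphi$ such that $\|J_s\varphi_y\|_\infty\le\varepsilon$ for all $s$ and $y$.*

*Proof.* For $k\ge0$, put $\eta_k=2^{-k-2}\varepsilon$. Starting from $w_0=0$, apply Proposition 4.3 repeatedly. This gives continuous maps $v_k,w_k\colon Y\to C(M)$, with $v_k$ being $2\eta_k$-flat and $w_{k+1}=w_k+v_k$, such that the densities $\varphi_k=e^{w_k}\psi_{\eta_k}$ satisfy
$$E(\varphi_{k+1},\varphi_k)<2^{-k}\tag{4}$$
at every point of $Y$.

We first construct the limiting density. By (4), for each $y$ the functions $\log\varphi_{k,y}$ converge almost everywhere and in $L^1$ to a function $u_y$. The convergence in $L^1$ is uniform in $y$, so $y\mapsto u_y\in L^1(M)$ is continuous. Put $\varphi_y=e^{u_y}$, which is positive almost everywhere. The second term in (4) gives
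$$\varphi_y\le\varphi_{k,y}+R_{k,y},\qquad R_{k,y}=\sum_{j\ge k}(\varphi_{j+1,y}-\varphi_{j,y})_+,\qquad\|R_{k,y}\|_1\le2^{1-k}.\tag{5}$$
Hence $\varphi_y$ is a density.

Next we check continuity in $L^1$. Let $y_n\to y$. Since $u_{y_n}\to u_y$ in $L^1$, we have $\varphi_{y_n}\to\varphi_y$ in measure. For fixed $k$, the sequence $\varphi_{k,y_n}$ converges in $L^1$, so it is uniformly integrable. As $k$ is arbitrary, (5) shows that the sequence $\varphi_{y_n}$ is uniformly integrable too. Vitali's convergence theorem gives $\varphi_{y_n}\to\varphi_y$ in $L^1$.

Finally we compute the Jacobians. For $s\in S$, each $\delta_sv_k$ is a continuous map $Y\to C(M)$ whose values have norm at most $2\eta_k$. The series
$$b_s=\sum_{k\ge0}\delta_sv_k$$
therefore defines a continuous map $Y\to C(M)$ whose values have norm at most $\sum_k2\eta_k=\varepsilon$. By (2),
$$J_s\varphi_k=J_s\psi_{\eta_k}+\sum_{j<k}\delta_sv_j.$$
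By Lemma 4.1, the right side converges to $b_s$ almost everywhere. The left side converges to $J_s\varphi$ almost everywhere, since $\rho(s)$ preserves null sets. Thus $J_s\varphi=b_s$, and $\varphi$ is the required regular family. ∎

## 5 The differentiable and continuous cases

It remains to build deformations satisfying Lemma 2.2. We do this first for diffeomorphisms and then for homeomorphisms.

### 5.1 Proof of Theorem I

**Theorem I.** *If $\Gamma$ is finitely generated and has subexponential growth, then $\mathrm{Hom}(\Gamma,K)$ is a strong deformation retract of $X=\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(M))$.*

*Proof.* Consider the tautological family over $X$. The constant density $\Phi_0=1$ is a regular family, with $J_s\Phi_0=\log D\rho(s)$.

For $n\ge1$, let $\varphi^{(n)}$ be the regular family given by Theorem III with $\varepsilon=1/n$. To keep the isometric actions fixed, put
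$$\chi_n(\rho)=\min(1,n\|\rho\|),\qquad\Phi_n=\big(\varphi^{(n)}\big)^{\chi_n}.$$
By Lemma 3.2, $\Phi_n$ is a regular family and
$$J_s\Phi_n=(1-\chi_n)\log D\rho(s)+\chi_nJ_s\varphi^{(n)}.$$
Wherever $\chi_n<1$, we have $\|\rho\|<1/n$. Hence $\|J_s\Phi_n\|_\infty\le1/n$ on all of $X$. Also, $\Phi_n=1$ on $\mathrm{Hom}(\Gamma,K)$.

For an integer $n\ge0$ and $t\in[n,n+1]$, define
$$\Phi_t=\Phi_n^{\,n+1-t}\,\Phi_{n+1}^{\,t-n},\qquad H(\rho,t)=\rho^{\Phi_t}.$$
The definitions agree at integer times. Lemmas 3.2 and 3.1, applied over $X\times[n,n+1]$, show that $H\colon X\times[0,\infty)\to X$ is continuous. They also give $\|H(\rho,t)\|\le1/\lfloor t\rfloor$ for $t\ge1$.

By construction, $H(\rho,t)$ is topologically conjugate to $\rho$, and it equals $\rho$ when $t=0$ or $\rho\in\mathrm{Hom}(\Gamma,K)$. Lemma 2.2 completes the proof. ∎

This gives a partial answer to the $C^1$ version of Rosenberg's question. We do not address local connectedness at other points.

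**Corollary 5.1.** *The space $X$ is locally contractible at every action that is $C^1$ conjugate to an isometric one.*

*Proof.* Conjugation by a diffeomorphism is a homeomorphism of $X$, so it suffices to consider $\rho_0\in\mathrm{Hom}(\Gamma,K)$. Given a neighbourhood $U$ of $\rho_0$, choose an open ball $B\subset U$ about $\rho_0$ in the manifold $\mathrm{Hom}(\Gamma,K)$. The deformation fixes $\rho_0$ and $[0,\infty]$ is compact. Hence some neighbourhood of $\rho_0$ stays in $U$ throughout the deformation and ends in $B$. It then contracts to a point inside $B$. ∎

### 5.2 Proof of Theorem II

**Theorem II.** *If $\Gamma$ is finitely generated and has subexponential growth, then the inclusion of $\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(M))$ into $\mathrm{Hom}(\Gamma,\mathrm{Homeo}_+(M))$ is a homotopy equivalence.*

*Proof.* By Theorem I, it suffices to show that $\mathrm{Hom}(\Gamma,K)$ is a deformation retract of the larger space. For an action $\rho$ by homeomorphisms and $q\in[0,1)$, define a probability measure by
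$$\nu_{\rho,q}(I)=\frac{\sum_\gamma q^{|\gamma|}\,|\rho(\gamma)I|}{\sum_\gamma q^{|\gamma|}},$$
with the convention $0^0=1$. It has full support and no atoms, so $h_{\rho,q}(x)=\nu_{\rho,q}([0,x])$ is a homeomorphism of $M$.

By (1), the series converge uniformly in $\rho$ and $x$, and locally uniformly in $q$. Therefore $h_{\rho,q}$ depends continuously on $(\rho,q)$. It is the identity when $q=0$ or $\rho\in\mathrm{Hom}(\Gamma,K)$.

For $q>0$, reindexing the sum gives $\nu_{\rho,q}(\rho(s)I)\le q^{-1}\nu_{\rho,q}(I)$. Thus
$$\|h_{\rho,q}\,\rho\,h_{\rho,q}^{-1}\|\le\log(1/q).$$
Put $q=t/(1+t)$ and apply Lemma 2.2. ∎

**Remark.** For $q>0$, the conjugate just constructed is bi-Lipschitz and hence absolutely continuous. Theorem III, with $Y$ a point, then conjugates it to a $C^1$ action. So every action of $\Gamma$ by orientation-preserving homeomorphisms of $M$ is topologically conjugate to a $C^1$ action. For nilpotent groups this is a theorem of Parkhe [11]. For groups of subexponential growth, Kim, Matte Bon, de la Salle and Triestino [6] proved it up to semiconjugacy.

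## Appendix A: Groups of exponential growth

We give two examples showing that the growth assumption cannot simply be dropped.

**Example.** Let $\Gamma$ be the fundamental group of a closed orientable surface of genus $g\ge2$. The Euler number is a locally constant function on $\mathrm{Hom}(\Gamma,\mathrm{Homeo}_+(S^1))$. It vanishes on actions by rotations and equals $\pm(2g-2)$ on Fuchsian actions; see [5]. Thus some components of $\mathrm{Hom}(\Gamma,\mathrm{Diff}^1_+(S^1))$ miss $\mathrm{Hom}(\Gamma,\mathrm{SO}(2))$, and the conclusion of Theorem I fails.

**Example.** The conclusion of Theorem III already fails for a solvable group. Let $\Gamma$ be generated by the maps $a(x)=x/3$ and $b(x)=(x+2)/3$ of the real projective line, and take $S=\{a^{\pm1},b^{\pm1}\}$. In any topological conjugate $\rho$ of this action, the maps $\rho(a)$ and $\rho(b)$ send some arc $I$ to two disjoint subarcs of $I$. The $2^n$ positive words of length $n$ then send $I$ to disjoint arcs, each of length at least $e^{-n\|\rho\|}|I|$. Letting $n\to\infty$ gives $\|\rho\|\ge\log2$.
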